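\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Multi-species Boltzmann equation near equilibrium]
{The multi-species Boltzmann equation near global equilibrium: a short proof}
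\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Briant and Daus proved global well-posedness and exponential relaxation for the
cutoff Boltzmann equation of a mixture with arbitrary masses on the
three-dimensional torus, for data near a Maxwellian in
$L^1_vL^\infty_x(\jap v^k)$ with $k$ above a threshold. We give a short,
constructive and self-contained proof. The spectral gap comes from a maximum
principle for polynomials, the $L^2$ decay from phase mixing, and the passage to
$L^1_vL^\infty_x$ from a scalar inequality for the density. One contraction then
solves the nonlinear equation, and one $L^1$ inequality gives both positivity and
uniqueness. No Carleman representation, elliptic estimate or sharp Povzner
constant is needed. The result holds for every $k>2$, whatever the masses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

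This article gives a short proof of a theorem of Briant and Daus \cite{BD} on
dilute gas mixtures. A small perturbation of the global Maxwellian in
$L^1_vL^\infty_x(\jap v^k)$ generates a unique global solution, which stays
nonnegative and returns to equilibrium at an explicit exponential rate. In
\cite{BD} the exponent $k$ must exceed a threshold that depends on the masses and
on the angular kernels. The proof below works for every $k>2$ and takes no
theorem of kinetic theory as an input.

The gas occupies $\T^3=\R^3/\Z^3$ and has $N$ species, of masses
$m_1,\dots,m_N>0$. We attach the species label to the velocity. Let
$\Omega=\{1,\dots,N\}\times\R^3$, with points $a=(i,v)$ and $a_*=(j,v_*)$, and
let $\int da=\sum_i\int dv$. The system for the densities $F_i(t,x,v)=F(t,x,a)$
is then the single equation
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad
Q(F,G)(a)=\int_{\Omega\times\Sp}B\,(F'G'_*-FG_*)\,da_*\,d\sigma .
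\end{equation}
Stars and primes denote evaluation at $a_*$, $a'=(i,v')$ and $a'_*=(j,v'_*)$,
where
\begin{equation}\label{coll}
v'=v-\alpha z+\alpha|z|\sigma,\qquad
v'_*=v-\alpha z-(1-\alpha)|z|\sigma,\qquad
z=v-v_*,\qquad \alpha=\frac{m_j}{m_i+m_j}.
\end{equation}
The kernel $B=B_{ij}(|z|,\cos\theta)$ is symmetric in $i,j$, and
$\cos\theta=\hat z\cdot\sigma$ with $\hat z=z/|z|$.

\subsection{The perturbative regime}

Put $\cE(a)=m_i|v|^2$ and $\Delta\phi=\phi'+\phi'_*-\phi-\phi_*$. Collisions
preserve species, momentum and energy, so $\Delta\phi=0$ for $\phi$ in
\[
\cN=\operatorname{Span}\{\one_{i=1},\dots,\one_{i=N},\ m_iv_1,\ m_iv_2,\ m_iv_3,\ \cE\}.
\]
The measure $d\Gamma=B\,da\,da_*\,d\sigma$ is invariant under
$(a,a_*,\sigma)\mapsto(a_*,a,-\sigma)$ and under
$(a,a_*,\sigma)\mapsto(a',a'_*,\hat z)$. Indeed, the second map only exchanges
$\hat z$ and $\sigma$ in the variables (centre of mass, $|z|$, $\hat z$,
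$\sigma$). This holds for any kernel depending on $|z|$, $\theta$ and the
unordered pair $\{i,j\}$. Whenever the gain and loss integrals converge
absolutely, we therefore have
\begin{equation}\label{weakQ}
\int\phi\,Q(F,G)\,da=\int FG_*(\phi'-\phi)\,d\Gamma,\qquad
\int\phi\,Q(F,F)\,da=\frac12\int FF_*\,\Delta\phi\,d\Gamma .
\end{equation}

Fix number densities $c_i>0$. With zero bulk velocity and unit temperature, the
equilibrium is
\[
\mu(a)=c_i\Big(\frac{m_i}{2\pi}\Big)^{3/2}e^{-\cE(a)/2},\qquad
\mu'\mu'_*=\mu\mu_* .
\]
For $F=\mu+f$, equation \eqref{BE} becomes
\begin{equation}\label{pert}
\partial_tf+v\cdot\nabla_xf=Lf+Q(f,f),\qquad Lf=Q(f,\mu)+Q(\mu,f).
\end{equation}
The same symmetries give
\begin{equation}\label{weakL}
\int\phi\,Lf\,da=\int f\mu_*\,\Delta\phi\,d\Gamma,\qquad
-\int\phi\,L(\mu h)\,da=\frac14\int\mu\mu_*\,\Delta h\,\Delta\phi\,d\Gamma .
\end{equation}
Let $(\phi_l)$ be an orthonormal basis of $\cN$ in $L^2(\mu\,da)$, and set
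\[
\pi_Lf=\mu\sum_l\phi_l\int\phi_lf\,da,\qquad
f^\perp=f-\pi_Lf,\qquad \Pi f=\int_{\T^3}\pi_Lf\,dx .
\]
The \emph{conservation laws} say that $F(t)$ has the same number of particles of
each species, the same total momentum and the same total energy as $\mu$.
Equivalently, $\Pi f(t)=0$.

\subsection{Notation and assumptions on the kernel}

We assume throughout that
\begin{equation}\label{H}\tag{H}
B=|z|^\gamma\,b_{ij}(\cos\theta),\qquad 0\le\gamma\le1,\qquad
b_{ij}=b_{ji}\ \text{ is bounded and positive a.e.}
\end{equation}
Hypotheses (H1)--(H4) of \cite{BD} imply \eqref{H}, once their constants
$C^\Phi_{ij}$ are absorbed into $b_{ij}$. We write $\jap v=(1+|v|^2)^{1/2}$. The
collision frequency $\nu(a)=\int B\mu_*\,da_*\,d\sigma$ satisfies
\begin{equation}\label{nu}
\nu_0\jap v^\gamma\le\nu\le C\jap v^\gamma\quad(\nu_0>0),\qquad
B\le C(\nu+\nu_*).
\end{equation}
Here and below, constants can be computed from $N$, $m_i$, $c_i$, $\gamma$,
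$b_{ij}$ and the exponent of the weight. Any other dependence is shown by an
index.

For a weight $W$ on $\Omega$ and $p\in\{1,\infty\}$, let
\[
\norm f_{p,W}=\int_\Omega W(a)\,\norm{f(\cdot,a)}_{L^p(\T^3)}\,da .
\]
Fix $k>2$ and put $w=1+\cE^{k/2}$. The space $E=L^1_vL^\infty_x(\jap v^k)$ is
given the equivalent norm $\norm f=\norm f_{\infty,w}$. Conservation of energy
gives $w'+w'_*\le Cww_*$. We also use the Hilbert spaces
\[
H_v=L^2(\Omega,\mu^{-1}da),\qquad H=L^2(\T^3\times\Omega,\mu^{-1}dx\,da),
\]
in which $\pi_L$ and $\Pi$, respectively, are orthogonal projections.

A \emph{solution in $E$} on $[0,T]$ is a measurable $F$ with
$\sup_{t\le T}\norm{F(t)}<\infty$ such that, for each $t$ and a.e.\ $(x,a)$,
\[
F(t,x+tv,a)=F_0(x,a)+\int_0^tQ(F,F)(s,x+sv,a)\,ds .
\]

\subsection{Contribution of this article}

The theorem, and its division into a linear and a nonlinear problem, are due to
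Briant and Daus. Our contribution is a shorter route through each part. The mass
ratios only affect the values of constants, so equal and unequal masses are
never treated separately. The statement also improves in three respects. The
threshold is $k>2$ for all masses and kernels, the kernels need only satisfy
\eqref{H}, and uniqueness holds without any smallness of the competing solution.

\subsection{Earlier work and strategy}

For one species, global solutions near equilibrium go back to Ukai \cite{Uk}.
Gualdani, Mischler and Mouhot \cite{GMM} reached $L^1_vL^\infty_x(\jap v^k)$,
$k>2$, for hard spheres. For mixtures, an explicit spectral gap was found in
\cite{DJMZ} when the masses are equal, and \cite{BD} built the full theory for
different masses. Later papers treat weighted $L^\infty$ spaces \cite{Bri},
classical solutions \cite{WWW} and data of large amplitude \cite{KLS}. We know
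of no other proof of the theorem of \cite{BD} in its own space. Our argument has
four steps.

\medskip\noindent\textbf{Step 1: Spectral gap.}
In \cite{BD} the gap is assembled from the one-species estimate of \cite{Mo} and
a study of the cross terms. We compare the whole operator with a single
Maxwellian one. Such a reduction was made for one species by Baranger and Mouhot
\cite{BM}, and it is classical that Maxwellian operators have polynomial
eigenfunctions \cite{WCU,Bob}. The leading part of an eigenfunction only sees
collisions with particles at rest. Evaluating it at its maximum bounds the
eigenvalue.

\medskip\noindent\textbf{Step 2: Decay in $L^2$.}
In \cite{BD} each fluid field is estimated by elliptic regularity, following
\cite{EGKM}. We use instead that free transport carries functions out of the
kernel of $L$. This is the observability approach, see \cite{Tran}. The precise
mechanism, Duhamel's formula combined with the decay of free transport between
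two projections, appears in Lee \cite[Lemma~3.1]{Lee}. There it is used on a
bounded set of velocities to estimate the entropy of one species.

\medskip\noindent\textbf{Step 3: Decay in $L^1_vL^\infty_x$.}
In \cite{BD} decay is first proved in $L^\infty$ with a Gaussian weight, through
a Carleman representation and pointwise kernel bounds. The space is then
enlarged as in \cite{GMM}. From these two works we keep the splitting of the
operator and the decomposition $f=f_1+f_2$, but the latter is only used to reach
$L^1_{x,v}$. We pass from $L^1_x$ to $L^\infty_x$ afterwards, on the scalar
density $\int|f|\,da$, by the exchange of velocity for position used by Vidav
\cite{Vid} and Guo \cite{Guo}. Two facts about collisions suffice. One is a
change of variables akin to the cancellation lemma of \cite{ADVW}. The other is
a Povzner inequality with some constant below one; see \cite{BD,GP,AO} for
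Povzner inequalities for mixtures.

\medskip\noindent\textbf{Step 4: The nonlinear equation.}
After integration in time, the linear estimate gains the weight $\nu$ that $Q$
loses. One contraction therefore replaces the nested iterations of \cite{BD}.
Positivity and uniqueness follow from an $L^1$ estimate with weight $1+\cE$.
This device comes from the spatially homogeneous theory \cite{DB}, as does the
combination of a one-sided estimate with energy conservation \cite{Lu,LM}.

\subsection{Organisation of the paper}

Section~\ref{sec:main} states the results.
Sections~\ref{sec:gap}--\ref{sec:nonlinear} carry out the four steps in order.

\section{Main results}\label{sec:main}

We begin with the linear equation $\partial_tf+v\cdot\nabla_xf=Lf$.

\begin{theorem}\label{thm:linear}
Assume \eqref{H}.
\begin{enumerate}
\item[(i)] $L$ is self-adjoint in $H_v$ with domain $\{f:\nu f\in H_v\}$. There
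is an explicit $\lambda>0$ such that, on this domain,
$\langle Lf,f\rangle_{H_v}\le-\lambda\norm{\jap v^{\gamma/2}f^\perp}_{H_v}^2$.
\item[(ii)] Let $X$ be $H$, or $E$ with $k>2$, or
$L^\infty_{x,v}(\jap v^\beta\mu^{-1/2})$ with $\beta>3/2$. The linear equation
defines a semigroup $S(t)$ on $X$, strongly continuous when $X=H$. There are
explicit $C,\lambda>0$ such that
$\norm{S(t)(1-\Pi)}_{X\to X}\le Ce^{-\lambda t}$ for $t\ge0$.
\end{enumerate}
\end{theorem}

The main theorem concerns the full equation.

\begin{theorem}\label{thm:main}
Assume \eqref{H} and let $k>2$. There are explicit $\eta,C,\lambda>0$ with the
following property. Let $F_0=\mu+f_0\ge0$ satisfy $\Pi f_0=0$ and
$\norm{f_0}\le\eta$. Then \eqref{BE} has a global solution $F$ in $E$ with datum
$F_0$. It is nonnegative, satisfies the conservation laws, and
\[
\norm{F(t)-\mu}\le Ce^{-\lambda t}\norm{F_0-\mu}\qquad(t\ge0).
\]
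A solution $G$ in $E$ on $[0,T]$ with datum $F_0$ coincides with $F$ in each of
the following cases:
\begin{enumerate}
\item[(a)] $k\ge2+\gamma$, with no further condition on $G$;
\item[(b)] $\int_0^T\norm{G(t)}_{\infty,\jap v^{2+\gamma}}\,dt<\infty$;
\item[(c)] $G$ is nonnegative and satisfies the conservation laws.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) Theorem~\ref{thm:main} contains \cite[Theorem~2.2]{BD}. That result assumes
$k>k_0$, where $k_0$ is the least integer with $C_{k_0}<1$ and
\[
C_k=\frac1p\Big(\frac{1-d^p}{1-d}+(1-d)^{p-1}\Big)
\max_{i,j}\frac{4\pi\norm{b_{ij}}_\infty}{\int b_{ij}\,d\sigma},\qquad
p=\frac{k+2}2,\quad d=\max_{i,j}\frac{|m_i-m_j|}{m_i+m_j}.
\]
For $0\le k\le2$, the first term in the bracket is the mean of $pt^{p-1}\ge pt$
over $[d,1]$, and the second is at least $p(1-d)/2$. Hence $C_k\ge1$. It follows
that $k_0\ge3\ge2+\gamma$, and case (a) applies.

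(2) The range $k>2$, indicated in \cite{BD} for hard spheres of equal masses, is
covered as well. The uniqueness proof of \cite{BD} works with solutions for
which $\norm{\nu f}$ is integrable in time, and these fall under (b). Some such
condition is natural when few moments are finite, because of solutions whose
energy increases \cite{Wen}.

(3) Strong continuity is not to be expected in the two spaces built on
$L^\infty_x$, where it already fails for free transport.
\end{remark}

\section{Spectral gap for the linear operator}\label{sec:gap}

\subsection{Basic properties of the linear operator}

For a function $\Theta$ of $\cos\theta$ with values in $\{0,1\}$, define
\[
K_\Theta f=\int\Theta B\,(f'\mu'_*+\mu'f'_*-\mu f_*)\,da_*\,d\sigma,\qquad
K^*_\Theta\phi=\int\Theta B\,\mu_*(\phi'+\phi'_*+\phi_*)\,da_*\,d\sigma .
\]
Let $K^+_\Theta$ be $K_\Theta$ with the minus sign replaced by a plus. We drop
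the index when $\Theta=1$, so that $L=K-\nu$. Clearly
$|K_\Theta f|\le K^+_\Theta|f|$. For $f,\phi\ge0$, the symmetries of $d\Gamma$
and the identity $\mu'\mu'_*=\mu\mu_*$ give
\begin{equation}\label{dual}
\int\phi\,K^+_\Theta f\,da=\int f\,K^*_\Theta\phi\,da,\qquad
K^+_\Theta(\mu\phi)=\mu K^*_\Theta\phi .
\end{equation}

As $\sigma$ varies, $v'$ and $v'_*$ describe spheres of radii $\alpha|z|$ and
$(1-\alpha)|z|$. A subset of $\Sp$ of diameter $d$ has area at most $\pi d^2$.
Hence
\begin{equation}\label{cap}
\big|\{\sigma:\min(|v'|,|v'_*|)\le r\}\big|\le Cr^2/|z|^2\qquad(r>0).
\end{equation}
Integrating over level sets, we obtain
\begin{equation}\label{sphere}
\int_{\Sp}\big((\mu')^s+(\mu'_*)^s\big)\,d\sigma\le C_s\jap z^{-2}\qquad(s>0).
\end{equation}

\begin{lemma}\label{lem:K}
$K$ is bounded and symmetric on $H_v$.
\end{lemma}

\begin{proof}
We use Schur's test. By \eqref{sphere} and $B\le C\jap z$,
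\[
K^*(\mu^{-1/2})=\mu^{-1/2}\int B\mu_*^{1/2}
\big((\mu'_*)^{1/2}+(\mu')^{1/2}+\mu^{1/2}\big)\,da_*\,d\sigma\le C\mu^{-1/2}.
\]
So $K^+(\mu^{1/2})\le C\mu^{1/2}$, and the Cauchy--Schwarz inequality gives
$(Kf)^2\le C\mu^{1/2}K^+(f^2\mu^{-1/2})$. Then \eqref{dual} yields
\[
\int(Kf)^2\mu^{-1}\,da\le C\int f^2\mu^{-1/2}K^*(\mu^{-1/2})\,da
\le C\int f^2\mu^{-1}\,da .
\]
Symmetry follows from \eqref{weakL} and density.
\end{proof}

\subsection{An explicit gap}

Let $\cD(h)=\frac14\int\mu\mu_*(\Delta h)^2\,d\Gamma$.

\begin{theorem}\label{thm:gap}
There is an explicit $\lambda_L>0$ such that $\cD(h)\ge\lambda_L\int\mu h^2\,da$
for all $h$ orthogonal to $\cN$ in $L^2(\mu\,da)$.
\end{theorem}

\begin{proof}
Let $d\Gamma^0$ and $\cD^0$ correspond to the Maxwellian kernel
$B^0=(8\pi\sin(\theta/2))^{-1}$. If $Z$ is a set of collisions defined in terms
of $|z|$, $\theta$ and $\{i,j\}$, then by symmetry
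\begin{equation}\label{Z}
\frac14\int_Z\mu\mu_*(\Delta h)^2\,d\Gamma^0\le4\int_Z\mu\mu_*h^2\,d\Gamma^0 .
\end{equation}

\smallskip\noindent\textbf{Step 1: Polynomial eigenfunctions.}
Let $d\omega$ be the uniform probability on $\Sp$. The law of
$\sigma=\hat z-2(\hat z\cdot\omega)\omega$ is $B^0d\sigma$, because
$\sin(\theta/2)=|\hat z\cdot\omega|$ is uniform on $[0,1]$. In terms of $\omega$,
\[
v'=v-2\alpha(z\cdot\omega)\omega,\qquad v'_*=v_*+2(1-\alpha)(z\cdot\omega)\omega
\]
are linear in $(v,v_*)$. The operator
$\Lambda h=-\int\mu_*\Delta h\,da_*\,d\omega$ is associated with the form
$\cD^0$. It is symmetric and nonnegative on $L^2(\mu\,da)$, and bounded by
\eqref{Z}. It preserves the space $\cP_n$ of functions whose $N$ components are
polynomials of degree at most $n$. These spaces have dense union, so $\Lambda$
has an orthonormal basis of polynomial eigenfunctions.

\smallskip\noindent\textbf{Step 2: Degree $n\ge3$.}
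Let $\Lambda h=\lambda h$ with $h$ of degree $n\ge3$, and let $p\neq0$ be the
homogeneous part of $h$ of degree $n$. Comparing terms of degree $n$ in $v$ gives
\[
\lambda p=\sum_jc_j\int\big(p-p'-p'_*\big)\big|_{v_*=0}\,d\omega .
\]
Normalise $h$ so that $|p|\le\cE^{n/2}$ everywhere and $p(a)=\cE(a)=1$ at some
point $a=(i,v)$. At this point $\cE'+\cE'_*=1$, so each integrand is at least
$1-(\cE')^{3/2}-(\cE'_*)^{3/2}\ge0$. For $j=i$ we have
$\cE'_*=(\hat v\cdot\omega)^2$. Keeping only that term,
\[
\lambda\ge c_i\int_0^1\big(1-u^3-(1-u^2)^{3/2}\big)\,du
=c_i\Big(\frac34-\frac{3\pi}{16}\Big)\ge\frac{c_i}7 .
\]

\smallskip\noindent\textbf{Step 3: Degree at most $2$.}
Let $h\in\cP_2$ with $\Lambda h=0$. Then $\Delta h$ vanishes identically, and the
same holds for each homogeneous part of $h$. For the linear part $m_iu_i\cdot v$
this reads $(u_i-u_j)\cdot(v'-v)=0$, so all the $u_i$ are equal. From the
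quadratic part we subtract a multiple of $\cE$, so that the remainder $p$ is
nonpositive and vanishes at some $(i,v)$ with $v\ne0$. Taking $v_*=0$ gives
$p'+p'_*=0$, hence $p'_*=0$. The species $j$ is arbitrary and $v'_*$ takes every
direction not orthogonal to $v$, so $p=0$. Thus $h\in\cN$.

On $\cP_2$, the operator $\Lambda$ is an explicit matrix of size $10N$. Let
$\lambda^0$ be the minimum of its least positive eigenvalue and of the numbers
$c_i/7$. We have shown that $\cD^0(h)\ge\lambda^0\int\mu h^2\,da$ for $h\perp\cN$.

\smallskip\noindent\textbf{Step 4: Return to $B$.}
For $0<\kappa\le1$, we have $B\ge\kappa B^0$ outside
$Z=\{|z|<\sqrt\kappa\}\cup\{b_{ij}<\sqrt\kappa B^0\}$. Moreover
\[
\sup_a\int\one_Z B^0\mu_*\,da_*\,d\sigma\le\eps(\kappa):=C\kappa^{3/2}
+\max_i\sum_jc_j\int_{\{b_{ij}<\sqrt\kappa B^0\}}B^0\,d\sigma .
\]
By \eqref{Z}, $\cD(h)\ge\kappa(\lambda^0-4\eps(\kappa))\int\mu h^2\,da$ for
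$h\perp\cN$. Since $b_{ij}>0$ a.e., $\eps(\kappa)\to0$ as $\kappa\to0$. Choose
$\kappa$ with $\eps(\kappa)\le\lambda^0/8$ and put $\lambda_L=\kappa\lambda^0/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}\,(i)]
By Lemma~\ref{lem:K}, $L=K-\nu$ is self-adjoint on the domain of $\nu$. On that
domain, \eqref{weakL} and Theorem~\ref{thm:gap} give
\begin{equation}\label{gap}
-\langle Lf,f\rangle_{H_v}=\cD(f^\perp/\mu)\ge\lambda_L\norm{f^\perp}_{H_v}^2 .
\end{equation}
The weighted bound follows from
$\norm{\nu^{1/2}f^\perp}_{H_v}^2=-\langle Lf,f\rangle_{H_v}
+\langle Kf^\perp,f^\perp\rangle_{H_v}$.
\end{proof}

\section{Linear theory in \texorpdfstring{$L^2$}{L2} with Maxwellian weight}
\label{sec:L2}

Let $S_0(t)f=f(x-tv,a)$ be the free transport group, which is unitary on $H$,
and let $U(t)=e^{-\nu t}S_0(t)$. After a Fourier expansion in $x$, $U(t)$ is a
multiplication semigroup. Its generator $-\nu-v\cdot\nabla_x$ has domain
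$\mathrm{Dom}=\{f:\nu f,\ v\cdot\nabla_xf\in H\}$. Since $K$ is bounded,
$L-v\cdot\nabla_x$ generates a strongly continuous semigroup $S(t)$ on $H$, with
the same domain. By \eqref{weakL}, $S(t)\Pi=\Pi S(t)=\Pi$.

\begin{theorem}\label{thm:L2}
There are explicit $C,\lambda_H>0$ such that
$\norm{S(t)(1-\Pi)}_{H\to H}\le Ce^{-\lambda_Ht}$.
\end{theorem}

By density it suffices to consider $f(t)=S(t)f_0$ with $f_0\in\mathrm{Dom}$ and
$\Pi f_0=0$, which we do in the rest of this section.

\subsection{Control of the fluid part}

\begin{lemma}\label{lem:fluid}
For $0\le s<t$,
\[
\norm{\pi_Lf(t)}_H\le\frac{C_1}{t-s}\norm{f(s)}_H+\norm{f^\perp(s)}_H
+C\int_s^t\norm{f^\perp(\tau)}_H\,d\tau .
\]
\end{lemma}

\begin{proof}
Since $Lf=Lf^\perp$, Duhamel's formula for free transport gives
\[
\pi_Lf(t)=\pi_LS_0(t-s)\pi_Lf(s)+\pi_LS_0(t-s)f^\perp(s)
+\int_s^t\pi_LS_0(t-\tau)(K-\nu)f^\perp(\tau)\,d\tau .
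\]
On the Fourier mode $\xi\in\Z^3\setminus\{0\}$, the operator $\pi_LS_0(r)\pi_L$
is the matrix with entries
\[
\int\mu\,\phi_l\phi_{l'}\,e^{-2\pi\mathrm i\,r\xi\cdot v}\,da .
\]
One integration by parts bounds them by $C/r$. The zero mode of $\pi_Lf(s)$ is
$\Pi f(s)=0$. This bounds the first term, and the second is immediate. For the
third, $K$ and $\pi_L\nu$ are bounded on $H$, and $\nu$ commutes with $S_0$.
\end{proof}

\subsection{Decay of the semigroup}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
Let $\norm{f_0}_H=1$. Transport is skew-symmetric, so \eqref{gap} shows that
$\norm{f(t)}_H$ is nonincreasing and that
\[
2\lambda_L\int_0^T\norm{f^\perp}_H^2\,dt\le1-y^2,\qquad y=\norm{f(T)}_H .
\]
Take $T=2+2C_1$. Use $y\le\norm{f^\perp(t)}_H+\norm{\pi_Lf(t)}_H$ and
Lemma~\ref{lem:fluid}, and average over $s\in[0,1]$ and $t\in[T-1,T]$. This gives
\[
y\le\frac12+C\int_0^T\norm{f^\perp}_H\,dt\le\frac12+C_2\sqrt{1-y^2},
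\]
where we may take $C_2\ge1$. Either $y\le3/4$ or $1-y^2\ge1/(16C_2^2)$, and in
both cases $y^2\le1-1/(16C_2^2)$. Thus $S(T)$ is a strict contraction on
$\ker\Pi$, and we iterate.
\end{proof}

\section{Linear theory in \texorpdfstring{$L^1_vL^\infty_x$}{L1Linfty} with
polynomial weight}\label{sec:poly}

\subsection{Decomposition of \texorpdfstring{$K$}{K}}

The first lemma is the reason for the threshold $k>2$.

\begin{lemma}[Povzner inequality]\label{lem:povzner}
There is an explicit $C_P\in(0,1)$ such that $K^*w\le C_P\,\nu w+C\nu$.
\end{lemma}

\begin{proof}
Let $s=k/2>1$. By convexity, $(x+y)^s-y^s\ge(2x)^s-x^s$ for $0\le x\le y$.
Therefore
\[
(\cE')^s+(\cE'_*)^s\le(\cE+\cE_*)^s-(2^s-2)\min(\cE',\cE'_*)^s .
\]
Let $l_{ij}=\int b_{ij}\,d\sigma$. By \eqref{cap} there is an explicit $\delta>0$
such that the set $\{\min(|v'|,|v'_*|)\le\delta|z|\}$ has measure at most
$l_{ij}/2$ for $b_{ij}\,d\sigma$. So, for some explicit $\eps_0>0$,
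\[
\frac1{l_{ij}}\int b_{ij}\big((\cE')^s+(\cE'_*)^s\big)\,d\sigma
\le(\cE+\cE_*)^s-\eps_0|z|^k .
\]
We have $|z|^k\ge2^{1-k}|v|^k-|v_*|^k$, and
$(\cE+\cE_*)^s\le(1+\eps)\cE^s+C_\eps\cE_*^s$ for every $\eps>0$. For small
$\eps$, the right side above is thus at most $C_P\cE^s+C\cE_*^s$ with $C_P<1$.
Multiply by $l_{ij}|z|^\gamma\mu_*$ and integrate in $a_*$. The first term gives
$C_P\nu\cE^s$. All remaining contributions to $K^*w$ are bounded by
$C\int|z|^\gamma\mu_*w_*\,da_*\le C\nu$.
\end{proof}

For $R\ge1$ let $\Theta_R=\one_{|\cos\theta|\le1-1/R}$. We split
$K=\sA_R+\sB_R$, with
\[
\sA_Rf=K_{\Theta_R}(\one_{|v|\le R}f),\qquad
\sB_Rf=K(\one_{|v|>R}f)+K_{1-\Theta_R}(\one_{|v|\le R}f).
\]
We also write $\rho_f(x)=\int|f(x,a)|\,da$, so that
$\norm{\rho_f}_{L^p}\le\norm f_{p,1}$.

\begin{lemma}\label{lem:split}
For $R\ge1$ and $p\in\{1,\infty\}$,
\begin{gather}
|\sA_Rf(x,a)|\le C_R\,\mu(a)^{3/4}\rho_f(x)\quad\text{a.e.},\label{A}\\
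\norm{\sB_Rf}_{p,w}\le\Big(C_P+\frac CR\Big)\norm{\nu f}_{p,w},\qquad
\norm{\sB_Rf}_{p,1}\le\frac CR\norm{\nu f}_{p,w}.\label{B}
\end{gather}
\end{lemma}

\begin{proof}
By Minkowski's inequality and \eqref{dual}, for any weight $W$,
\[
\norm{\sB_Rf}_{p,W}\le\int\norm{f(\cdot,a)}_{L^p}
\big(\one_{|v|>R}K^*W+K^*_{1-\Theta_R}W\big)\,da .
\]
Since $\int(1-\Theta_R)\,d\sigma=4\pi/R$ and $w'+w'_*\le Cww_*$, the last term in
the bracket is at most $C\nu w/R$ for $W=w$ and for $W=1$. For the other term we
use Lemma~\ref{lem:povzner}, the identity $K^*1=3\nu$, and
$\one_{|v|>R}\le Cw/R$. This proves \eqref{B}.

For \eqref{A}, observe that each of $v-v'$, $v-v'_*$ and $v-v_*$ has the form
$\alpha_1z+\alpha_2|z|\sigma$ with $\alpha_1>0$. For $\psi\ge0$ on $\R^3$,
\begin{equation}\label{cv}
\iint\Theta_R\,\psi(\alpha_1z+\alpha_2|z|\sigma)\,d\sigma\,dz
=2\pi\int_{|u|\le1-1/R}\frac{du}{(\alpha_1^2+\alpha_2^2+2\alpha_1\alpha_2u)^{3/2}}
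\int\psi\ \le\ C_R\int\psi .
\end{equation}
Indeed, both sides of the equality are unchanged when $\psi$ is rotated, so we
may take $\psi$ radial. It is then a dilation in $z$ for each fixed
$u=\cos\theta$.

Now let $|v|\le R$. Then $B\mu_*^{1/4}\le C_R$. Also
$\mu_*=\mu'\mu'_*/\mu\le C_R\min(\mu',\mu'_*)$. Hence
$B\mu_*\le C_R\min(\mu',\mu'_*,\mu_*)^{3/4}$, and \eqref{cv} gives
\[
K^*_{\Theta_R}\phi(a)\le C_R\int_\Omega\mu^{3/4}\phi\qquad(\phi\ge0,\ |v|\le R).
\]
By \eqref{dual}, $\int\phi\,|\sA_Rf|\,da\le C_R\,\rho_f\int\mu^{3/4}\phi\,da$ for
all $\phi\ge0$, which is \eqref{A}.
\end{proof}

We fix $R_0$ such that $C_B:=C_P+C/R_0<1$, and write $\sA=\sA_{R_0}$ and
$\sB=\sB_{R_0}$.

\subsection{The linear equation with a source}

Let $\cR g(t)=\int_0^tU(t-s)g(s)\,ds$, the integral being taken along
characteristics. If $f=Uf_0+\cR g$, then $\norm{f(t,\cdot,a)}_{L^p}$ is bounded
by the solution of $y'+\nu y=\norm{g(t,\cdot,a)}_{L^p}$ with the same initial
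value. Integrating this equation in $t$ and $a$ gives, for any weight $W$,
\begin{equation}\label{transport}
\norm{f(T)}_{p,W}+\int_0^T\norm{\nu f}_{p,W}\,dt
\le\norm{f_0}_{p,W}+\int_0^T\norm g_{p,W}\,dt .
\end{equation}

We write the equation $\partial_tf+v\cdot\nabla_xf=Lf+g$ as
\begin{equation}\label{lin}
f=Uf_0+\cR(Kf+g).
\end{equation}
By Lemma~\ref{lem:split}, $\norm{Kf}_{p,w}\le C_B\norm{(\nu+\ell)f}_{p,w}$ for
some constant $\ell$. Apply \eqref{transport} with $\nu+\ell$ in place of $\nu$.
It shows that $\cR K$ has norm at most $C_B<1$ for the norm
$\int_0^Te^{-\ell t}\norm{(\nu+\ell)f}_{p,w}\,dt$. So, for $p=1$ and for
$p=\infty$, and whenever the right side of \eqref{transport} is finite for
$W=w$,
\begin{equation}\label{wp}
\text{equation \eqref{lin} has exactly one solution with }
\int_0^T\norm{\nu f}_{p,w}\,dt<\infty .
\end{equation}
This integrability allows us to use \eqref{weakL} with $\phi\in\cN$. Hence
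$\Pi f(t)=\Pi f_0+\int_0^t\Pi g\,ds$.

\begin{theorem}\label{thm:poly}
There are explicit $\lambda,C_0>0$ such that, if $\Pi f_0=0$ and $\Pi g=0$, the
solution of \eqref{lin} satisfies
\[
\tn f:=\sup_{t\ge0}e^{\lambda t}\norm{f(t)}
+\int_0^\infty e^{\lambda t}\norm{\nu f}\,dt
\le C_0\Big(\norm{f_0}+\int_0^\infty e^{\lambda t}\norm g\,dt\Big).
\]
\end{theorem}

\begin{proof}
It suffices to prove, with $C_3$ independent of $T$, that
\begin{equation}\label{goal}
\norm{f(T)}+\int_0^T\norm{\nu f}\,dt\le C_3M,\qquad
M=\norm{f_0}+\int_0^T\norm g\,dt .
\end{equation}
Indeed, $e^{\lambda t}f$ solves \eqref{lin} with source
$e^{\lambda t}(g+\lambda f)$, and the extra term is absorbed if
$\lambda=\nu_0/(2C_3)$. Put $\rho=\rho_f$ and
\[
I=\int_0^T\norm{\nu f}\,dt,\qquad J_p=\int_0^T\norm\rho_{L^p}\,dt .
\]
These quantities are finite by \eqref{wp}.

\smallskip\noindent\textbf{Step 1: $J_1\le CM$.}
By \eqref{transport} and $C_B<1$, the equation $f_1=Uf_0+\cR(\sB f_1+g)$ has a
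solution with $\int_0^T\norm{\nu f_1}\,dt\le M/(1-C_B)$. By \eqref{A},
$\norm{\sA f_1}_H\le C\norm{f_1}$. We can therefore define in $H$
\[
f_2(t)=\int_0^tS(t-s)\sA f_1(s)\,ds,\qquad\text{which solves}\qquad
f_2=\cR(Kf_2+\sA f_1).
\]
Then $f_1+f_2$ solves \eqref{lin}. Since $\norm{\nu f_2}_{1,w}\le C\norm{f_2}_H$,
uniqueness in \eqref{wp} with $p=1$ gives $f=f_1+f_2$. As $\Pi f=0$, we have
$f=(1-\Pi)f_1+(1-\Pi)f_2$. Theorem~\ref{thm:L2} now gives
\[
J_1\le C\int_0^T\big(\norm{f_1}+\norm{(1-\Pi)f_2}_H\big)\,dt
\le C\int_0^T\norm{f_1}\,dt\le CM .
\]

\smallskip\noindent\textbf{Step 2: From $L^1_x$ to $L^\infty_x$.}
For any $R\ge1$ write $f=\tilde f+\cR\sA_Rf$, where
$\tilde f=Uf_0+\cR(\sB_Rf+g)$. By \eqref{transport} with $W=1$ and the second
bound in \eqref{B},
\[
\int_0^T\norm{\tilde f}_{\infty,1}\,dt\le CM+\frac CR\,I .
\]
By \eqref{A},
\[
\rho(t,x)\le\norm{\tilde f(t)}_{\infty,1}
+C_R\int_0^te^{-\nu_0\tau}\int_\Omega\mu^{3/4}\rho(t-\tau,x-\tau v)\,da\,d\tau .
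\]
The inner integral is at most $C\norm{\rho(t-\tau)}_{L^\infty}$. It is also the
convolution of $\rho(t-\tau)$ with a sum of periodised Gaussians of width
comparable to $\tau$, so it is at most
$C(1+\tau^{-3})\norm{\rho(t-\tau)}_{L^1}$. Let $0<\delta\le1$. Use the first
bound for $\tau\le\delta$ and the second for $\tau>\delta$, and integrate in $t$:
\begin{equation}\label{J}
J_\infty\le CM+\frac CR\,I+C_R\,\delta J_\infty+C_R\,\delta^{-3}J_1 .
\end{equation}

\smallskip\noindent\textbf{Step 3: Conclusion.}
With the fixed splitting $K=\sA+\sB$, estimate \eqref{transport} and
Lemma~\ref{lem:split} give
\begin{equation}\label{I}
\norm{f(T)}+(1-C_B)I\le M+CJ_\infty .
\end{equation}
The constants here do not depend on $R$. Insert this bound for $I$ into
\eqref{J}. Choose $R$ large and then $\delta$ small, so that the total
coefficient of $J_\infty$ on the right is at most $1/2$. By Step~1 we get
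$J_\infty\le CM$, and \eqref{I} becomes \eqref{goal}.
\end{proof}

Taking $g=0$ proves Theorem~\ref{thm:linear}\,(ii) for $X=E$.

\subsection{A by-product: \texorpdfstring{$L^\infty$}{Linfty} with Maxwellian weight}

We now settle the last case of Theorem~\ref{thm:linear}\,(ii). It is not needed
for Theorem~\ref{thm:main}.

Let $\psi_\beta=\jap v^{-\beta}\mu^{1/2}$ and
$\norm f_X=\norm{f/\psi_\beta}_{L^\infty}$. Conservation of energy gives
$\jap v\le C\jap{v'}\jap{v'_*}$. So, for every $\beta\ge0$,
\begin{align*}
K^+_\Theta\psi_\beta&\le C\psi_\beta\int\Theta B\mu_*^{1/2}
\big((\mu'_*)^{1/4}+(\mu')^{1/4}+\mu^{1/4}\big)\,da_*\,d\sigma\\
&\le C\Big(\int\Theta\,d\sigma\Big)^{1/4}\psi_{\beta+1/2}.
\end{align*}
The second line uses H\"older's inequality in $\sigma$, estimate \eqref{sphere}
with $s=1/3$, and $B\jap z^{-3/2}\le C\jap v^{-1/2}\jap{v_*}^{1/2}$.

Let $\beta>3/2$. Then $K$ is bounded on $X$, and Picard iteration solves
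\eqref{lin} in $X$ with $g=0$. This is the solution given by \eqref{wp}, because
$\norm{\nu f}\le C\norm f_X$. Since
$\one_{|v|>R}\psi_\beta\le R^{-1/2}\psi_{\beta-1/2}$, the norm of $\sB_R$ on $X$
is at most $CR^{-1/4}$. Choose $R$ so that it is at most $\nu_0/2$. By \eqref{A},
\[
\norm{f(t)}_X\le e^{-\nu_0t}\norm{f_0}_X+\int_0^te^{-\nu_0(t-s)}
\Big(\frac{\nu_0}2\norm{f(s)}_X+C\norm{f(s)}\Big)\,ds .
\]
If $\Pi f_0=0$, Theorem~\ref{thm:poly} gives
$\norm{f(s)}\le Ce^{-\lambda s}\norm{f_0}_X$. Gr\"onwall's lemma then yields
exponential decay in $X$. \qed

\section{The nonlinear equation in the perturbative regime}\label{sec:nonlinear}

This section proves Theorem~\ref{thm:main}.

\subsection{Existence and exponential decay}

Bound $f$ and $g$ by their suprema in $x$, and change variables in the gain term
as in \eqref{weakQ}. Since $B(w'+w)\le C(\nu+\nu_*)ww_*$, we obtain
\[
\norm{Q(f,g)}\le C_Q\big(\norm{\nu f}\,\norm g+\norm f\,\norm{\nu g}\big),
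\qquad\text{hence}\qquad
\int_0^\infty e^{\lambda t}\norm{Q(f,g)}\,dt\le C_Q\tn f\,\tn g .
\]
Consider the Banach space of functions $f$ with $\tn f<\infty$ and $\Pi f=0$.
For such $f$, \eqref{weakQ} gives $\Pi Q(f,f)=0$. Let $\Phi(f)$ be the solution
of \eqref{lin} with datum $f_0$ and source $Q(f,f)$. By Theorem~\ref{thm:poly},
\[
\tn{\Phi(f)}\le C_0\norm{f_0}+C_0C_Q\tn f^2,\qquad
\tn{\Phi(f)-\Phi(g)}\le C_0C_Q\big(\tn f+\tn g\big)\tn{f-g}.
\]
Let $\eta=1/(8C_0^2C_Q)$. If $\norm{f_0}\le\eta$, then $\Phi$ maps the closed
ball of radius $2C_0\norm{f_0}$ into itself, with Lipschitz constant at most
$1/2$. Its fixed point $f$ solves \eqref{pert}. So $F=\mu+f$ is a global solution
in $E$ that satisfies the conservation laws, and
\[
\norm{F(t)-\mu}\le2C_0e^{-\lambda t}\norm{f_0},\qquad
\int_0^T\norm{\nu F}\,dt<\infty\quad\text{for all }T.
\]

\subsection{A comparison inequality}

Let $q=1+\cE$, so that $\Delta q=0$. Call a solution $G$ \emph{regular} if
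$\int_0^T\norm{\nu G}_{\infty,q}\,dt<\infty$. This is condition (b) of
Theorem~\ref{thm:main}, and the solution just constructed satisfies it. For a
regular solution, the gain and loss terms are integrable against $q$ in
$(t,x,a)$. By \eqref{weakQ}, it therefore conserves $\iint\phi\,G\,dx\,da$ for
all $\phi\in\cN$. We write $y_\pm=\max(\pm y,0)$.

\begin{lemma}\label{lem:compare}
Let $F\ge0$ and $G$ be solutions in $E$ on $[0,T]$ with $F(0)\le G(0)$. Assume
that $F$ is regular, and that $G$ is regular or nonnegative. Then
\[
\norm{(F-G)_+(t)}_{1,q}\le C\int_0^t\Big(\norm{\nu F}_{\infty,q}\norm{F-G}_{1,q}
+\norm{\nu G}_{\infty,q}\norm{G_-}_{1,q}\Big)\,ds ,
\]
where the last product is omitted if $G\ge0$.
\end{lemma}

\begin{proof}
Let $\phi=q\one_{F>G}$. Along almost every characteristic, $q(F-G)_+$ starts
from $0$ and is absolutely continuous, with derivative
$\phi\,(Q(F,F)-Q(G,G))$.

We first check that the two gain terms and the two loss terms in this derivative
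are integrable in $(t,x,a)$. This is clear if both solutions are regular. If
$G\ge0$, then $\phi G\le qF$, so the loss term of $G$ is integrable. The gain
term of $G$ is nonnegative and enters with a minus sign. Since $(F-G)_+\ge0$,
its integral is bounded by those of the other three terms.

We may thus use \eqref{weakQ}. Put $D=FF_*-GG_*$. From $0\le\phi\le q$ and
$\Delta q=0$ we get
\[
-\phi-\phi_*\le\Delta\phi\le(q-\phi)+(q_*-\phi_*).
\]
As $D$ is symmetric in $a$ and $a_*$,
\[
\int\phi\,\big(Q(F,F)-Q(G,G)\big)\,da=\frac12\int D\,\Delta\phi\,d\Gamma
\le\int q\,\big(D_+\one_{F\le G}+D_-\one_{F>G}\big)\,d\Gamma .
\]
The last bracket is at most $F|F_*-G_*|+|G|(G_*)_-$. This follows from the three
cases
\begin{align*}
F\le G&:& D&=F(F_*-G_*)-(G-F)G_*,\\
0\le G<F&:& -D&=G(G_*-F_*)-(F-G)F_*,\\
G<0&:& -D&\le GG_* .
\end{align*}
Finally $B\le C\nu q_*$ by \eqref{nu}, and we integrate in $x$ and $t$.
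\end{proof}

\subsection{Positivity and uniqueness}

Let $G$ be a regular solution with $G(0)\ge0$. Lemma~\ref{lem:compare}, with the
zero solution in the role of $F$, gives
\[
\norm{G_-(t)}_{1,q}\le C\int_0^t\norm{\nu G}_{\infty,q}\norm{G_-}_{1,q}\,ds .
\]
By Gr\"onwall's lemma, $G\ge0$. In particular, the solution $F$ constructed above
is nonnegative.

Now let $G$ be another solution in $E$ with datum $F_0$. Case (a) of
Theorem~\ref{thm:main} implies case (b). Case (b) implies case (c), since regular
solutions preserve nonnegativity and satisfy the conservation laws. In case (c)
we have $\iint q(F-G)\,dx\,da=0$, so Lemma~\ref{lem:compare} gives
\[
\norm{(F-G)(t)}_{1,q}=2\norm{(F-G)_+(t)}_{1,q}
\le C\int_0^t\norm{\nu F}_{\infty,q}\norm{F-G}_{1,q}\,ds .
\]
By Gr\"onwall's lemma, $G=F$. This completes the proof of
Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{ADVW} R.~Alexandre, L.~Desvillettes, C.~Villani and B.~Wennberg,
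Entropy dissipation and long-range interactions,
\emph{Arch. Ration. Mech. Anal.} 152 (2000), 327--355.

\bibitem{AO} R.~Alonso and H.~Orf, Statistical moments and integrability
properties of monatomic gas mixtures with long range interactions,
arXiv:2204.09160.

\bibitem{BM} C.~Baranger and C.~Mouhot, Explicit spectral gap estimates for the
linearized Boltzmann and Landau operators with hard potentials,
\emph{Rev. Mat. Iberoamericana} 21 (2005), 819--841.

\bibitem{Bob} A.~V.~Bobylev, The theory of the nonlinear spatially uniform
Boltzmann equation for Maxwell molecules,
\emph{Soviet Sci. Rev. Sect. C Math. Phys. Rev.} 7 (1988), 111--233.

\bibitem{Bri} M.~Briant, Stability of global equilibrium for the multi-species
Boltzmann equation in $L^\infty$ settings, arXiv:1603.01497.

\bibitem{BD} M.~Briant and E.~S.~Daus, The Boltzmann equation for a
multi-species mixture close to global equilibrium,
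\emph{Arch. Ration. Mech. Anal.} 222 (2016), 1367--1443; arXiv:1601.00326.

\bibitem{DJMZ} E.~S.~Daus, A.~J\"ungel, C.~Mouhot and N.~Zamponi, Hypocoercivity
for a linearized multi-species Boltzmann system, arXiv:1504.05416.

\bibitem{DB} G.~Di~Blasio, Differentiability of spatially homogeneous solutions
of the Boltzmann equation in the non Maxwellian case,
\emph{Comm. Math. Phys.} 38 (1974), 331--340.

\bibitem{EGKM} R.~Esposito, Y.~Guo, C.~Kim and R.~Marra, Non-isothermal boundary
in the Boltzmann theory and Fourier law,
\emph{Comm. Math. Phys.} 323 (2013), 177--239.

\bibitem{GP} I.~M.~Gamba and M.~Pavi\'c-\v{C}oli\'c, On existence and uniqueness
to homogeneous Boltzmann flows of monatomic gas mixtures, arXiv:1806.09331.

\bibitem{GMM} M.~P.~Gualdani, S.~Mischler and C.~Mouhot, Factorization of
non-symmetric operators and exponential $H$-theorem,
\emph{M\'em. Soc. Math. Fr.} 153 (2017); arXiv:1006.5523.

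\bibitem{Guo} Y.~Guo, Decay and continuity of the Boltzmann equation in bounded
domains, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 713--809.

\bibitem{KLS} G.~Ko, M.-S.~Lee and S.-J.~Son, Global well-posedness for the
multi-species Boltzmann equation with large amplitude initial data,
arXiv:2605.10138.

\bibitem{Lee} D.~Lee, Constructive trend to equilibrium for low-regularity
Boltzmann and BGK equations, arXiv:2611.23902.

\bibitem{Lu} X.~Lu, Conservation of energy, entropy identity, and local
stability for the spatially homogeneous Boltzmann equation,
\emph{J. Stat. Phys.} 96 (1999), 765--796.

\bibitem{LM} X.~Lu and C.~Mouhot, On measure solutions of the Boltzmann
equation, part I: moment production and stability estimates,
\emph{J. Differential Equations} 252 (2012), 3305--3363.

\bibitem{Mo} C.~Mouhot, Explicit coercivity estimates for the linearized
Boltzmann and Landau operators,
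\emph{Comm. Partial Differential Equations} 31 (2006), 1321--1348.

\bibitem{Tran} M.-B.~Tran, Convergence to equilibrium of some kinetic models,
\emph{J. Differential Equations} 255 (2013), 405--440.

\bibitem{Uk} S.~Ukai, On the existence of global solutions of mixed problem for
non-linear Boltzmann equation, \emph{Proc. Japan Acad.} 50 (1974), 179--184.

\bibitem{Vid} I.~Vidav, Spectra of perturbed semigroups with applications to
transport theory, \emph{J. Math. Anal. Appl.} 30 (1970), 264--279.

\bibitem{WWW} G.~Wang, W.~Wang and T.~Wu, Classical solutions to the Boltzmann
equations for gas mixture with unequal molecular masses, arXiv:2601.21213.

\bibitem{WCU} C.~S.~Wang~Chang and G.~E.~Uhlenbeck, On the propagation of sound
in monatomic gases, in \emph{Studies in Statistical Mechanics, Vol.~V},
North-Holland, 1970.

\bibitem{Wen} B.~Wennberg, An example of nonuniqueness for solutions to the
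homogeneous Boltzmann equation, \emph{J. Stat. Phys.} 95 (1999), 469--477.

\end{thebibliography}

\end{document}
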